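\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathcal C}
\newcommand{\TA}{{\mathcal T}_A^{\#}}
\newcommand{\Ent}{\Cc(\psi)_A^X}
\newcommand{\one}{\underline{1}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\id}{{\rm id}}
\newcommand{\ot}{\otimes}

\begin{document}
\title[Entwined modules over cowreaths: a short proof]
{Frobenius and separable functors for entwined modules over cowreaths: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(A,X,\psi)$ be a cowreath in a monoidal category whose unit object is a left $\otimes$-generator. By a theorem of Bulacu, Caenepeel and Torrecillas, the functor that forgets the coaction of an entwined module is Frobenius precisely when the cowreath is a Frobenius coalgebra. A short and complete proof is given, based on a single Yoneda type argument. The same argument settles separability. An example shows that the hypothesis on the unit object cannot be dropped.
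\end{abstract}

\maketitle

\section*{Introduction}
The aim of this note is to simplify the proof of the main theorem of Bulacu, Caenepeel and Torrecillas in \cite{bct}, which characterizes the Frobenius property of the forgetful functor on a category of entwined modules over a cowreath.

Results of this type were obtained for Doi-Hopf modules by Caenepeel, Militaru and Zhu \cite{cmz}, and for entwined modules and corings by Brzezi\'nski \cite{br1,br2}. Cowreaths extend entwining structures far enough to cover examples arising from quasi-Hopf algebras. For an algebra $A$ in a monoidal category $\Cc$, a construction of Lack and Street \cite{ls} provides a monoidal category $\TA$, and a cowreath $(A,X,\psi)$ is given by a coalgebra $(X,\psi)$ in $\TA$. Assume that the unit object of $\Cc$ is a left $\ot$-generator. Then \cite[Theorem 4.8]{bct} asserts that the forgetful functor $F:\Ent\to\Cc_A$ is Frobenius if and only if this coalgebra is Frobenius.

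The proof in \cite{bct} describes the natural transformations $\Id\to FG$ and $GF\to\Id$ separately, $G$ being the right adjoint of $F$, and then converts each triangle identity into an equation in $\Cc$. These steps require long diagram chases, in which the multiplication of $A$ and the morphism $\psi$ are carried along. We remove both from the argument at the start. Each object $X$ of $\TA$ gives an endofunctor $N\mapsto N\ot X$ of $\Cc_A$, and a one line computation shows that every natural transformation between two such functors comes from a unique morphism in $\TA$. This is the only use of the generator hypothesis. Everything after it follows from naturality and the axioms of a comonad. The cowreath and Frobenius axioms never have to be expanded in $\Cc$.

The ingredients have the following origins. The action of $\TA$ on $\Cc_A$ is that of \cite[Prop.~2.1]{bct}. Testing naturality on the module morphisms $A\to N$ is the classical Eilenberg-Watts device; it is combined with the generator hypothesis, in two special cases, in \cite[Props.~4.6 and 4.7]{bct}. A related principle says that natural transformations between strong functors are strong in the well-pointed case, see \cite[Sec.~3.1]{mu}. The link between Frobenius monads and Frobenius functors is treated by Street \cite{street}, see also Lauda \cite{lauda}, and its separable counterpart can be found in \cite{bbw}. The computations with comonads below are direct proofs of these known facts. Our contribution is the reduction to them, through the full faithfulness of the action. No result of \cite{bct} is assumed: the proof of the main theorem uses only the definitions, the cofree comodule adjunction and the uniqueness of adjoints.

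Section~\ref{se:1} collects the definitions. In Section~\ref{se:2}, we pass from $\TA$ to endofunctors of $\Cc_A$; the key statement is Proposition~\ref{pr:full}. Section~\ref{se:3} contains the main Theorem~\ref{th:frob}, and an example where its conclusion fails for lack of the generator hypothesis. Separability is discussed in Section~\ref{se:4}. We do not revisit the reformulations in terms of corings and wreath products that are also given in \cite{bct}.

\section{Preliminaries}\label{se:1}
\subsection{Notation}
Throughout, $\Cc$ is a monoidal category with unit object $\one$, which we may assume to be strict. Tensor products are written by juxtaposition and are performed before compositions. The name of an object also stands for its identity morphism. We fix an algebra $(A,m,\eta)$ in $\Cc$. The category of right $A$-modules is $\Cc_A$, and the action on $N\in\Cc_A$ is $\mu_N$. For $f:U\to AV$ and $g:V\to AW$ in $\Cc$, put
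\[
g\bullet f=mW\circ Ag\circ f:\ U\to AW.
\]

\subsection{The monoidal category $\TA$}
An object of $\TA$ is an object $X$ of $\Cc$ equipped with a morphism $\psi=\psi^X:XA\to AX$ such that
\begin{equation}\label{eq:obj}
\psi\circ Xm=\psi\bullet\psi A\quad\text{and}\quad\psi\circ X\eta=\eta X.
\end{equation}
A morphism $X\to Y$ in $\TA$ is a morphism $f:X\to AY$ in $\Cc$ such that
\begin{equation}\label{eq:mor}
f\bullet\psi^X=\psi^Y\bullet fA.
\end{equation}
The composition is $\bullet$, with identities $\id_X=\eta X$. The unit object is $(\one,A)$, and the tensor product of $X$ and $Y$ is $XY$, with $\psi^{XY}=\psi^XY\circ X\psi^Y$. For $f:X\to X'$ and $g:Y\to Y'$ in $\TA$, the tensor product is
\begin{equation}\label{eq:tens}
f\circledast g=mX'Y'\circ A\psi^{X'}Y'\circ fg=(\psi^{X'}Y'\circ X'g)\bullet fY.
\end{equation}

\subsection{Cowreaths and entwined modules}
We call $(A,X,\psi)$ a cowreath if $(X,\psi)$ is a coalgebra in $\TA$. Its comultiplication and counit are given by morphisms $\delta:X\to AXX$ and $\epsilon:X\to A$ in $\Cc$. An entwined module is an object $M\in\Cc_A$ with a morphism $\rho:M\to MX$ such that
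\begin{equation}\label{eq:entw}
\begin{gathered}
\rho\circ\mu_M=\mu_MX\circ M\psi\circ\rho A,\\
\rho X\circ\rho=\mu_MXX\circ M\delta\circ\rho,\qquad \mu_M\circ M\epsilon\circ\rho=M.
\end{gathered}
\end{equation}
Entwined modules and $A$-linear morphisms commuting with the coactions form the category $\Ent$. We write $F:\Ent\to\Cc_A$ for the forgetful functor.

\section{Cowreaths versus comonads}\label{se:2}
\subsection{The components of a morphism}
For any $f:U\to AV$ in $\Cc$ and $N\in\Cc_A$, we call
\[
f_N=\mu_NV\circ Nf:\ NU\to NV
\]
the component of $f$ at $N$. It is natural in $N\in\Cc_A$, and
\begin{equation}\label{eq:rules}
f_A\circ\eta U=f,\quad(\eta U)_N=NU,\quad(fW)_N=f_NW,\quad(g\bullet f)_N=g_N\circ f_N.
\end{equation}
The first two formulas are the unit laws of $A$ and $N$, and the third holds by definition. In the fourth, both sides equal $\mu_NW\circ\mu_NAW\circ NAg\circ Nf$, by the associativity of the action. The first formula shows that \emph{a morphism is determined by its components}.

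\begin{lemma}\label{le:action}
Let $X,Y\in\TA$.
\begin{itemize}
\item[(i)] For $N\in\Cc_A$, the morphism $\psi^X_N$ is a right $A$-action on $NX$. This defines an endofunctor $(-)X$ of $\Cc_A$, and $N\one=N$, $(NX)Y=N(XY)$ in $\Cc_A$.
\item[(ii)] $f:X\to AY$ is a morphism in $\TA$ if and only if every $f_N$ is $A$-linear.
\item[(iii)] For a morphism $f$ in $\TA$, we have $(f\circledast\id_X)_N=f_NX$ and $(\id_X\circledast f)_N=f_{NX}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The components of \eqref{eq:obj} are $\psi_N\circ NXm=\psi_N\circ\psi_NA$ and $\psi_N\circ NX\eta=NX$, the module axioms. Functoriality is the naturality of $\psi_N$, and $N\one=N$ is clear. For any $g:V\to AW$, we have
\begin{equation}\label{eq:shift}
g_{NX}=\mu_NXW\circ N\psi^XW\circ NXg=(\psi^XW\circ Xg)_N.
\end{equation}
Taking $g=\psi^Y$, we obtain $(NX)Y=N(XY)$.

(ii) The components of \eqref{eq:mor} are the equations $f_N\circ\psi^X_N=\psi^Y_N\circ f_NA$.

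(iii) By \eqref{eq:rules} and \eqref{eq:shift}, the component of \eqref{eq:tens} is $(f\circledast g)_N=g_{NX'}\circ f_NY$. Take one of the two factors to be an identity.
\end{proof}

\subsection{Natural transformations}
\begin{definition}\cite[Def.~3.1]{bt}
The object $\one$ is a left $\ot$-generator of $\Cc$ if two morphisms $u,v:UV\to W$ are equal as soon as $u\circ hV=v\circ hV$ for every $h:\one\to U$.
\end{definition}

\begin{proposition}\label{pr:full}
Assume that $\one$ is a left $\ot$-generator, and let $X,Y\in\TA$. For every natural transformation $\alpha:(-)X\to(-)Y$ of endofunctors of $\Cc_A$, there is a unique $f:X\to Y$ in $\TA$ such that $\alpha_N=f_N$ for all $N$.
\end{proposition}

\begin{proof}
By \eqref{eq:rules}, the only candidate is $f=\alpha_A\circ\eta X$. For $h:\one\to N$ in $\Cc$, the morphism $\bar h=\mu_N\circ hA:A\to N$ is $A$-linear, and $\bar h\circ\eta=h$. The naturality of $\alpha$ gives
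\[
\alpha_N\circ hX=\alpha_N\circ\bar hX\circ\eta X=\bar hY\circ f=\mu_NY\circ hf=f_N\circ hX.
\]
Since $\one$ is a left $\ot$-generator, $\alpha_N=f_N$. In particular every $f_N$ is $A$-linear, so $f$ is a morphism in $\TA$ by Lemma~\ref{le:action}(ii).
\end{proof}

\subsection{The comonad of a cowreath}
From now on $(A,X,\psi)$ is a cowreath. By Lemma~\ref{le:action}, the morphisms $\delta_N:NX\to NXX$ and $\epsilon_N:NX\to N$ are $A$-linear, and the components of the coalgebra axioms are
\begin{equation}\label{eq:comonad}
\delta_NX\circ\delta_N=\delta_{NX}\circ\delta_N,\qquad
\epsilon_NX\circ\delta_N=NX=\epsilon_{NX}\circ\delta_N.
\end{equation}
Conditions \eqref{eq:entw} say that $\rho$ is $A$-linear and that
\begin{equation}\label{eq:comod}
\rho X\circ\rho=\delta_M\circ\rho,\qquad\epsilon_M\circ\rho=M.
\end{equation}
Thus $(-)X$ is a comonad on $\Cc_A$, and $\Ent$ is its category of comodules. As for any comonad \cite{em}, $F$ has the right adjoint $G(N)=(NX,\delta_N)$, with unit $\rho:M\to GF(M)$ and counit $\epsilon_N:FG(N)\to N$.

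\section{Frobenius functors versus Frobenius cowreaths}\label{se:3}
\subsection{Frobenius systems}
A functor is called Frobenius if some functor is both left and right adjoint to it. By the uniqueness of right adjoints, $F$ is Frobenius if and only if $G\dashv F$.

\begin{definition}
Let $(C,\Delta,\varepsilon)$ be a coalgebra in a strict monoidal category. A Casimir morphism is a morphism $B:CC\to\one$ with $CB\circ\Delta C=BC\circ C\Delta$. A Frobenius system $(t,B)$ consists of a morphism $t:\one\to C$ and a Casimir morphism $B$ with $B\circ tC=\varepsilon=B\circ Ct$. We call $C$ Frobenius if it has a Frobenius system.
\end{definition}

Morphisms in $\TA$ are determined by their components. By \eqref{eq:rules} and Lemma~\ref{le:action}(iii), morphisms $t:\one\to X$ and $B:XX\to\one$ in $\TA$ therefore form a Frobenius system if and only if the natural transformations $\theta_N=t_N:N\to NX$ and $\beta_N=B_N:NXX\to N$ satisfy
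\begin{gather}
\beta_{NX}\circ\delta_NX=\beta_NX\circ\delta_{NX},\label{eq:cas}\\
\beta_N\circ\theta_NX=\epsilon_N=\beta_N\circ\theta_{NX},\label{eq:frob}
\end{gather}
for all $N\in\Cc_A$. Here \eqref{eq:cas} expresses that $B$ is a Casimir morphism.

\subsection{The main result}
\begin{lemma}\label{le:cas}
{\rm (i)} If $\vartheta:GF\to\Id$ is a natural transformation, then the natural transformation $\beta_N=\epsilon_N\circ\vartheta_{G(N)}$ satisfies \eqref{eq:cas}.

{\rm (ii)} If $\beta:(-)XX\to\Id$ is a natural transformation satisfying \eqref{eq:cas}, then $\vartheta_M=\beta_M\circ\rho X$ defines a natural transformation $GF\to\Id$.
\end{lemma}

\begin{proof}
(i) The naturality of $\vartheta$ with respect to $\delta_N:G(N)\to G(NX)$ and the colinearity of $\vartheta_{G(N)}$ give, respectively, the two equalities
\[
\vartheta_{G(NX)}\circ\delta_NX=\delta_N\circ\vartheta_{G(N)}=\vartheta_{G(N)}X\circ\delta_{NX}.
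\]
Compose the first with $\epsilon_{NX}$ and the second with $\epsilon_NX$. By \eqref{eq:comonad}, both sides of \eqref{eq:cas} equal $\vartheta_{G(N)}$.

(ii) $\vartheta_M$ is $A$-linear and natural in $M$, since $\beta_M$ and $\rho X$ are. It is colinear by the naturality of $\beta$, \eqref{eq:comod}, \eqref{eq:cas} and the naturality of $\delta_N$, used in this order:
\begin{align*}
\rho\circ\vartheta_M&=\beta_{MX}\circ\rho XX\circ\rho X=\beta_{MX}\circ\delta_MX\circ\rho X\\
&=\beta_MX\circ\delta_{MX}\circ\rho X=\beta_MX\circ\rho XX\circ\delta_M=\vartheta_MX\circ\delta_M.\qedhere
\end{align*}
\end{proof}

\begin{theorem}[Bulacu, Caenepeel and Torrecillas]\label{th:frob}
Suppose that $\one$ is a left $\ot$-generator of $\Cc$. The following assertions are equivalent for a cowreath $(A,X,\psi)$:
\begin{itemize}
\item[(i)] $F:\Ent\to\Cc_A$ is a Frobenius functor;
\item[(ii)] the coalgebra $(X,\psi)$ in $\TA$ is Frobenius.
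\end{itemize}
The implication {\rm (ii)$\Rightarrow$(i)} holds without the hypothesis on $\one$.
\end{theorem}

\begin{proof}
An adjunction $G\dashv F$ consists of natural transformations $\theta:\Id\to FG=(-)X$ and $\vartheta:GF\to\Id$ such that
\begin{equation}\label{eq:triangle}
\vartheta_M\circ\theta_M=M\quad\text{and}\quad\vartheta_{G(N)}\circ\theta_NX=NX,
\end{equation}
for all $M\in\Ent$ and $N\in\Cc_A$.

\underline{(i)$\Rightarrow$(ii).} Put $\beta_N=\epsilon_N\circ\vartheta_{G(N)}$; it satisfies \eqref{eq:cas} by Lemma~\ref{le:cas}(i). Take $M=G(N)$ in \eqref{eq:triangle} and compose both equations with $\epsilon_N$. The result is \eqref{eq:frob}. By Proposition~\ref{pr:full}, $\theta_N=t_N$ and $\beta_N=B_N$ for morphisms $t:\one\to X$ and $B:XX\to\one$ in $\TA$. Hence $(t,B)$ is a Frobenius system.

\underline{(ii)$\Rightarrow$(i).} Let $\theta$ and $\beta$ be the components of a Frobenius system, and define $\vartheta$ as in Lemma~\ref{le:cas}(ii). By \eqref{eq:cas}, $\vartheta_{G(N)}=\beta_NX\circ\delta_{NX}$. Naturality and \eqref{eq:frob} now yield \eqref{eq:triangle}:
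\begin{align*}
\vartheta_M\circ\theta_M&=\beta_M\circ\theta_{MX}\circ\rho=\epsilon_M\circ\rho=M,\\
\vartheta_{G(N)}\circ\theta_NX&=\beta_NX\circ\theta_NXX\circ\delta_N=\epsilon_NX\circ\delta_N=NX.\qedhere
\end{align*}
\end{proof}

\subsection{The generator hypothesis}
The implication (i)$\Rightarrow$(ii) fails in an arbitrary monoidal category. The example below exploits the known difference between ordinary and equivariant Frobenius structures; compare \cite{dnn}.

\begin{example}
Let $\Cc$ be the category of $\mathbb Z_2$-graded vector spaces and degree preserving maps over a field $k$ with ${\rm char}(k)\neq2$. Let $A=k\oplus kg$, with $g$ odd and $g^2=1$. Let $X$ be the purely even coalgebra with basis $\{e,x\}$ and
\[
\Delta(e)=e\ot e,\quad\Delta(x)=e\ot x+x\ot e,\quad\varepsilon(e)=1,\quad\varepsilon(x)=0.
\]
The map $\sigma(e)=e$, $\sigma(x)=-x$ is an involutive coalgebra automorphism, so we obtain a cowreath by putting $\psi(c\ot g^i)=g^i\ot\sigma^i(c)$, $\delta(c)=1\ot\Delta(c)$ and $\epsilon(c)=\varepsilon(c)1$.

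Taking even parts is an equivalence from $\Cc_A$ to vector spaces, and it identifies $F$ with the forgetful functor on ordinary $X$-comodules. The $k$-coalgebra $X$ has the Frobenius system $t(1)=x$, $B(e\ot x)=B(x\ot e)=1$, $B(e\ot e)=B(x\ot x)=0$. So $F$ is Frobenius, by Theorem~\ref{th:frob} applied to the algebra $k$ in vector spaces.

Now suppose that $(t,B)$ is a Frobenius system in $\TA$. For degree reasons, $t(1)=1\ot c$ with $c\in X$, and $B$ takes values in $k$. Condition \eqref{eq:mor} for $t$, evaluated at $g$, gives $\sigma(c)=c$, that is, $c\in ke$. Since $B(c\ot e)=\varepsilon(e)=1$, we have $B(e\ot e)\neq0$. But the Casimir condition at $e\ot x$ reads
\[
B(e\ot x)e=B(e\ot e)x+B(e\ot x)e,
\]
a contradiction.
\end{example}

\section{Separable functors versus coseparable cowreaths}\label{se:4}
A functor is separable if the maps that it induces on morphism sets have left inverses, natural in both variables \cite{nbo}. We use Rafael's criterion \cite{rafael}: a functor with a right adjoint is separable if and only if the unit of the adjunction has a natural left inverse.

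A coalgebra $C$ in a strict monoidal category is coseparable if every $C$-bicolinear morphism $M\to C$ extends bicolinearly along every bicolinear morphism $M\to N$ that has a left inverse in the ambient category. The next characterization goes back to Larson \cite{larson}, see also \cite[Prop.~6.3]{bct}. We include the argument for completeness.

\begin{lemma}\label{le:cosep}
$C$ is coseparable if and only if it has a Casimir morphism $B$ with $B\circ\Delta=\varepsilon$.
\end{lemma}

\begin{proof}
The bicomodule $CC$ is cofree on $\one$: bicolinear morphisms $M\to CC$ correspond naturally to morphisms $M\to\one$. Hence $CC$ and its retracts have the extension property. Since $\Delta$ is bicolinear and $C\varepsilon\circ\Delta=C$, it follows that $C$ is coseparable if and only if $\Delta$ has a bicolinear left inverse $\gamma$.

Given $\gamma$, put $B=\varepsilon\circ\gamma$. Then $B\circ\Delta=\varepsilon$, and applying the counits to $C\gamma\circ\Delta C=\Delta\circ\gamma=\gamma C\circ C\Delta$ gives $CB\circ\Delta C=\gamma=BC\circ C\Delta$. Given $B$, define $\gamma$ by this last formula. The first expression is left colinear, the second is right colinear, and $\gamma\circ\Delta=C(B\circ\Delta)\circ\Delta=C$.
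\end{proof}

We can now recover the equivalence of the first two assertions in \cite[Theorem 6.5]{bct}.

\begin{theorem}\label{th:sep}
If $(X,\psi)$ is a coseparable coalgebra in $\TA$, then $F:\Ent\to\Cc_A$ is separable. The converse holds if $\one$ is a left $\ot$-generator of $\Cc$.
\end{theorem}

\begin{proof}
Lemma~\ref{le:cosep} provides a Casimir morphism $B$ in $\TA$ with $B\bullet\delta=\epsilon$. By Lemma~\ref{le:cas}(ii), $\vartheta_M=B_M\circ\rho X$ is a natural transformation $GF\to\Id$. It is a left inverse of the unit, since
\[
\vartheta_M\circ\rho=B_M\circ\delta_M\circ\rho=\epsilon_M\circ\rho=M.
\]
Conversely, let $\vartheta$ be a left inverse of the unit, so that $\vartheta_{G(N)}\circ\delta_N=NX$. Then $\beta_N=\epsilon_N\circ\vartheta_{G(N)}$ satisfies $\beta_N\circ\delta_N=\epsilon_N$, and also \eqref{eq:cas}, by Lemma~\ref{le:cas}(i). By Proposition~\ref{pr:full}, the $\beta_N$ are the components of a Casimir morphism $B$ in $\TA$ with $B\bullet\delta=\epsilon$, and Lemma~\ref{le:cosep} applies.
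\end{proof}

\end{document}
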